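\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\cone}{\mathscr{C}}
\newcommand{\neck}{\mathscr{Z}}
\newcommand{\rel}{\textup{rel}}
\newcommand{\abs}{\textup{abs}}
\newcommand{\rank}{\textup{rank}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Analytic torsion of an even dimensional cone]
{Analytic torsion of an even dimensional cone by comparison with a smooth neck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula, due to Vertman and to Hartmann and Spreafico,
which expresses the analytic torsion of an even dimensional cone through the Betti numbers
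and the torsion of its base and the Br\"uning-Ma boundary term. Two copies of the cone are
compared with a smooth neck which has the same boundary collars. The difference of the
torsions is an absolutely convergent sum over the eigenforms of the base, and all terms
coming from non-harmonic forms cancel in pairs. No asymptotics of Bessel functions,
residues or gluing formulas are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the Main Theorem}

The analytic torsion of Ray and Singer \cite{RS} is a spectral invariant of a compact
Riemannian manifold with a unitary flat bundle. On closed manifolds it equals the
Reidemeister torsion, by the theorem of Cheeger \cite{Ch1} and M\"uller \cite{Mu}.
Attempts to extend that theorem to spaces with conical singularities lead to the problem
of computing the torsion of a bounded cone. In even dimensions the answer was found by
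Vertman \cite{V1, V2} and by Hartmann and Spreafico \cite{HS1}. This article gives a new
and much shorter proof of their formula.

\subsection{The Setting and the Torsion Zeta Function}

Throughout, $(N,g^N)$ is a closed oriented Riemannian manifold of odd dimension $n$, and
$E_N$ is a flat complex vector bundle over $N$ with a parallel Hermitian metric. We write
$b_k=\dim H^k(N,E_N)$, and $E$ for the pullback of $E_N$ to a product $I\times N$. Every
unitary flat bundle over $I\times N$ is of this form. We consider warped products
\[
M=I\times N,\qquad g=dx^2\oplus f(x)^2g^N .
\]
The \emph{cone} $\cone$ is the case $I=(0,1]$, $f(x)=x$. Apart from it, only smooth positive
functions $f$ on $I=[-1,1]$ will occur.

Let $d$ be the twisted differential on smooth $E$-valued forms with compact support in the
interior of $M$. Its minimal and maximal closed extensions in $L^2$ define the Laplacians
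\[
\Delta^{\rel}=d_{\min}^*d_{\min}+d_{\min}d_{\min}^*,\qquad
\Delta^{\abs}=d_{\max}^*d_{\max}+d_{\max}d_{\max}^*,
\]
which are interchanged by the Hodge star. For compact $M$ they are the Laplacians with
the usual relative and absolute boundary conditions \cite{BL}.

For a nonnegative operator $L$ with discrete spectrum, let $\zeta(s,L)=\sum\lambda^{-s}$,
summed over the nonzero eigenvalues with multiplicity. The operators $\Delta^{\rel/\abs}$
have discrete spectrum, and their zeta series converge for $\Re s\gg0$. For the cone this
is due to Cheeger \cite{Ch2}, see also \cite{Le1}, and it is the only fact about the cone
that we quote. Put
\begin{equation}\label{tau}
\tau_M(s)=\frac12\sum_j(-1)^j\,j\,\zeta(s,\Delta_j)
=-\frac12\sum_j(-1)^j\zeta(s,d_j^*d_j),\qquad \log T(M)=\tau_M'(0),
\end{equation}
with a label rel or abs where needed, and likewise for $(N,E_N)$ in place of $(M,E)$.
The two sums agree because $d_j^*d_j$ and $d_jd_j^*$ have the same nonzero spectrum.
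For compact $M$ the function $\tau_M$ continues meromorphically and is regular at $s=0$.
Regularity at $s=0$ for the cone is due to Dar \cite{Da}, and will also follow from the proof.

\subsection{The Main Theorem and Earlier Proofs}

Let $B$ be the Br\"uning-Ma form of the cone metric on the boundary $\{1\}\times N$,
see Section \ref{anomaly}.

\begin{thm}[Vertman \cite{V2}, Hartmann-Spreafico \cite{HS1}]\label{main}
The analytic torsion of the cone satisfies $\log T_{\abs}(\cone)=-\log T_{\rel}(\cone)$ and
\[
\log T_{\rel}(\cone)=\sum_{k=0}^{(n-1)/2}\frac{(-1)^k}{2}\,b_k\log(n-2k+1)
-\frac12\log T(N)+\frac{\rank(E)}{2}\int_NB .
\]
\end{thm}

The known direct proofs have two stages. First the torsion of $\cone$ is computed by
Spreafico's double summation method \cite{Sp} and the uniform asymptotics of Bessel
functions. This leaves a complicated sum of residues \cite{V1, HS1}. Then the computation
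is repeated on a truncated cone with mixed boundary conditions, where the anomaly formula
of \cite{BM2} identifies the residues with the integral of $B$ \cite{V2, HS1}. The cone is
treated as a regularized limit of truncated cones in \cite{HS2}. There are also general
theorems on singular spaces, such as Lesch's gluing formula \cite{Le2} and the
Cheeger-M\"uller theorems of \cite{Lu, HS3}. They rest on substantial analysis of their
own, and we use none of them.

We keep from \cite{V2, HS1} the idea of comparing with a smooth manifold, but we never
compute the torsion of the cone separately. Fix a smooth, even, positive function $f$ on
$[-1,1]$ with $f(x)=|x|$ for $|x|\ge1/2$, and call the resulting warped product the
\emph{neck} $\neck$. Near its boundary, $\neck$ is isometric to two copies of $\cone$.
Hence no divergence arises when $2\log T(\cone)-\log T(\neck)$ is summed over the eigenforms
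of $N$. Each summand is given by the Dirichlet-to-Neumann quotients of an ordinary
differential equation, and a first order substitution shows that the non-harmonic summands
cancel. The only deep input is the anomaly formula of \cite{BM1} for smooth manifolds with
absolute boundary conditions, through which $B$ enters the subject in the first place.

Several ingredients are borrowed. The separation of variables goes back to Cheeger
\cite{Ch2}. The pairing of subcomplexes by the Hodge star is used in \cite{V1, V2}, where it
is attributed to Lesch. The relation between quotients of determinants and the
Dirichlet-to-Neumann map is the theme of \cite{Fo, BFK}, and of \cite{KL} for differential
forms. Lemma \ref{sum} is a form of Pauli-Villars regularization \cite{PV}, and Lemma
\ref{local} uses Weyl's nested intervals from Sturm-Liouville theory. What we need of
these is proved below.

Section \ref{tools} states the anomaly formula and proves a summation lemma. Section
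\ref{comparison} compares the cone with the neck. Section \ref{final} evaluates the torsion
of the neck and completes the proof.

\section{The Metric Anomaly and a Summation Lemma}\label{tools}

\subsection{The Anomaly Formula of Br\"uning and Ma}\label{anomaly}

Let $X$ be a compact manifold with boundary. To a Riemannian metric $g$ on $X$, Br\"uning
and Ma \cite[(1.17)]{BM1} attach a density $B(g)$ on $\partial X$. It is built naturally from
the curvature and the second fundamental form of $\partial X$, and it vanishes if $g$ is a
product near $\partial X$. We need the following case of their theorem.

\begin{thm}[{\cite[Theorem 0.1]{BM1}}]\label{BM}
Let $E$ be a flat bundle over $X$ with a parallel Hermitian metric. Fix a basis of each
$H^k(X,E)$, and let $G_k(g)$ be the $L^2$ Gram matrix of its harmonic representatives with
absolute boundary conditions. Then
\[
\log T_{\abs}(X,g)-\frac12\sum_k(-1)^k\log\det G_k(g)
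+\frac{\rank(E)}{2}\int_{\partial X}B(g)
\]
does not depend on $g$.
\end{thm}

The sign of $B$ is that of \cite{BM1, V2}. The opposite sign is used in \cite{HS1}.

\subsection{Derivatives of Zeta Functions as Limits}

For an integer $p\ge1$ put
\begin{equation}\label{h}
c_l=(-1)^l\binom pl,\qquad h(y)=-\sum_{l=0}^pc_l\log(1+ly),\quad y\ge0 .
\end{equation}

\begin{lemma}\label{sum}
Let $\lambda_j>0$ and $a_j\in\mathbb R$ satisfy $\sum_j|a_j|\lambda_j^{-\sigma}<\infty$ for
all $\sigma\ge p-1$. Then $H(z)=\sum_ja_j\,h(z/\lambda_j)$ converges absolutely for $z\geq0$.
If $H(z)=A+O(1/z)$ as $z\to\infty$, then $\xi(s)=\sum_ja_j\lambda_j^{-s}$ continues
meromorphically to $\Re s>-1$, and $\xi(s)=As+O(s^2)$ at $s=0$.
\end{lemma}

\begin{proof}
We have $c_0=1$ and $\sum_lc_l\,l^r=0$ for $0\le r<p$. Hence $h(y)=O(y^p)$ as $y\to0$, and
$h(y)=\log y+\textup{const}+O(1/y)$ as $y\to\infty$. In particular $|h(y)|\le Cy^p$ for all
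$y\geq 0$, which gives the convergence and the bound $H(z)=O(z^p)$. Moreover
\[
\widehat h(s)=\int_0^\infty h(y)\,y^{-s-1}dy
\]
converges absolutely for $0<\Re s<p$ and continues meromorphically to $-1<\Re s<p$, with
$\widehat h(s)=s^{-2}+O(1/s)$ at $s=0$. By Fubini's theorem,
\[
\xi(s)\,\widehat h(s)=\int_0^\infty H(z)\,z^{-s-1}dz,\qquad p-1<\Re s<p .
\]
The right side is $A/s$ plus a function holomorphic in $-1<\Re s<p$. Now divide by
$\widehat h(s)$.
\end{proof}

\section{Analytic Torsion of the Cone and of the Neck}\label{comparison}

\subsection{Splitting the de Rham Complex into Modes}

Let $S_k$ be the spectrum of the Laplacian on coexact $E_N$-valued $k$-forms on $N$, with
multiplicities. The operator $*_Nd_N$ and the Hodge star $*_N$ show that
\[
S_k=S_{n-1-k},\qquad b_k=b_{n-k}.
\]
A \emph{mode} is a pair $(k,\eta)$ where either $0\le k\le n-1$ and $\eta\in S_k$, or
$0\le k\le(n-1)/2$ and $\eta=0$. Modes are counted with multiplicity, that of $(k,0)$
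being $b_k$.

On a warped product $M$ put $w_k=f^{\,n-2k}$, and consider in $L^2(I,w_k\,dx)$ the form
\[
q_{k,\eta}(u)=\int_I\bigl(|u'|^2+\eta f^{-2}|u|^2\bigr)\,w_k\,dx .
\]
Let $V^{\max}$ be the space of locally absolutely continuous $u\in L^2(I,w_k\,dx)$ with
$q_{k,\eta}(u)<\infty$. Let $V^{\min}$ be the closure, in the form norm, of the smooth
functions with compact support in the interior of $I$. The self-adjoint operators defined
by $q_{k,\eta}$ on these two domains are denoted by $L^{\max}_{k,\eta}$ and
$L^{\min}_{k,\eta}$.

\begin{prop}\label{split}
For $\Re s\gg0$,
\[
\tau_M^{\rel}(s)=-\tau_M^{\abs}(s)=\frac12\sum_{\textup{modes}}(-1)^k
\Bigl(\zeta(s,L^{\max}_{k,\eta})-\zeta(s,L^{\min}_{k,\eta})\Bigr),
\]
and the sum over all the eigenvalues involved converges absolutely.
\end{prop}

\begin{proof}
Let $\psi$ be a coexact unit $k$-eigenform on $N$ with eigenvalue $\eta$, and let
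$\chi=d_N\psi/\sqrt\eta$. With coefficients depending only on $x$, we get a subcomplex
\begin{equation}\label{long}
\{u\,\psi\}\longrightarrow\{v\,dx\wedge\psi+y\,\chi\}\longrightarrow\{t\,dx\wedge\chi\}.
\end{equation}
A harmonic unit $k$-form $\psi$, for which we set $\eta=0$, gives a subcomplex
\begin{equation}\label{short}
\{u\,\psi\}\longrightarrow\{v\,dx\wedge\psi\}.
\end{equation}
By the Hodge decomposition on $N$, the $L^2$ forms on $M$ are an orthogonal sum of such
blocks. The projection onto a block preserves compactly supported smooth forms and commutes
on them with $d$, hence also with its formal adjoint. It therefore reduces $d_{\min}$ and
$d_{\max}$.

In both cases $\|u\psi\|^2=\int|u|^2w_k\,dx$ and $\|d(u\psi)\|^2=q_{k,\eta}(u)$. So on the
first space of a block, $\Delta^{\rel}=L^{\min}_{k,\eta}$ and
$\Delta^{\abs}=L^{\max}_{k,\eta}$. The Hodge star maps the last space of \eqref{long} onto
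the first space of the block of $*_N\chi$, which is a coexact eigenform of degree $n-1-k$.
It maps the last space of \eqref{short} onto the first space of the block of $*_N\psi$.
Thus on the last space $\Delta^{\rel}$ is unitarily equivalent to $L^{\max}_{n-1-k,\eta}$
and to $L^{\max}_{n-k,0}$, respectively.

By \eqref{tau}, the block \eqref{long} contributes
\[
(-1)^k\Bigl(\zeta(s,L^{\max}_{n-1-k,\eta})-\zeta(s,L^{\min}_{k,\eta})\Bigr)
\]
to $2\tau^{\rel}_M(s)$. In the first term we substitute $k\mapsto n-1-k$, which preserves
both $S_k$ and the parity of $k$. The block \eqref{short} contributes
\[
-(-1)^k\zeta(s,L^{\min}_{k,0})=(-1)^{n-k}\zeta(s,L^{\max}_{n-k,0}).
\]
We use the left side for $k<n/2$ and the right side for $k>n/2$. This gives the formula for
$\tau_M^{\rel}$, and interchanging min and max gives the one for $\tau_M^{\abs}$. Absolute
convergence holds because $\bigoplus L^{\min}_{k,\eta}$ is a direct summand of
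$\Delta^{\rel}$, and $\bigoplus L^{\max}_{k,\eta}$ is one of $\Delta^{\abs}$.
\end{proof}

\subsection{Boundary Conditions and Dirichlet-to-Neumann Quotients}

Fix a mode $(k,\eta)$. The eigenvalue equation for the eigenvalue $-z$ is
\begin{equation}\label{ode}
(w_ku')'=(\eta f^{-2}+z)\,w_ku .
\end{equation}
On the neck, $L^{\max}$ and $L^{\min}$ split into their parts on even and on odd functions.
We thus have three problems, labelled $0$ (cone), $+$ (even) and $-$ (odd), and we single out
one solution of \eqref{ode} for each. On the neck, $u_+$ and $u_-$ have the initial values
$(u,u')=(1,0)$ and $(0,1)$ at $x=0$. On the cone, with $\alpha=(n-1)/2-k$ and
$\nu=\sqrt{\eta+\alpha^2}$, we take
\[
u_0(x,z)=x^{\nu-\alpha}\sum_{j=0}^\infty\frac{(zx^2/4)^j}{j!\,(\nu+1)\cdots(\nu+j)} .
\]
Note that $\nu>|\alpha|$ if $\eta>0$, and $\nu=\alpha\ge0$ if $\eta=0$. For $z\ge0$ all three
solutions satisfy
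\begin{equation}\label{positive}
u_\bullet>0,\qquad u_\bullet'\ge0\qquad\text{on }(0,1].
\end{equation}
For $u_0$ this is clear from the series. For $u_\pm$ it holds because $w_ku'$ is
nondecreasing as long as $u\ge0$.

Denote $\partial/\partial z$ by a dot. Equation \eqref{ode} gives
$\bigl(w_k(u\dot u'-u'\dot u)\bigr)'=w_ku^2$. For each of the three solutions the bracket
tends to zero as $x\to0$. Since $w_k(1)=1$, we obtain
\begin{equation}\label{green}
(u_\bullet\dot u_\bullet'-u_\bullet'\dot u_\bullet)(1,z)=\int_0^1u_\bullet^2\,w_k\,dx .
\end{equation}
Define the Dirichlet-to-Neumann quotients and their ratio by
\[
Q_\bullet(z)=\frac{u_\bullet'(1,z)}{u_\bullet(1,z)},\qquad
R_{k,\eta}(z)=\frac{Q_0(z)^2}{Q_+(z)\,Q_-(z)} .
\]

\begin{lemma}\label{product}
For $\bullet\in\{0,+,-\}$, let $\mu$ and $\lambda$ run through the nonzero eigenvalues of
$L^{\max}$ and $L^{\min}$ in the corresponding problem. Then
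\[
Q_\bullet(z)=\textup{const}\cdot z^{e}\prod_\mu\Bigl(1+\frac z\mu\Bigr)
\prod_\lambda\Bigl(1+\frac z\lambda\Bigr)^{-1},
\]
with absolutely convergent products. Here $e=1$ if $\eta=0$ and $\bullet\in\{0,+\}$, and
$e=0$ otherwise.
\end{lemma}

\begin{proof}
We claim that $-z$ is an eigenvalue of $L^{\min}$ exactly when $u_\bullet(1,z)=0$, that it is
one of $L^{\max}$ exactly when $u_\bullet'(1,z)=0$, and that the eigenspace is then spanned
by $u_\bullet$. On the neck these are the regular Dirichlet and Neumann problems, so only the
cone needs an argument.

First, functions vanishing near $0$ are dense in $V^{\max}$. Let $\rho_\delta$ be $0$ on
$(0,\delta^2]$, equal to $1$ on $[\delta,1]$, and affine in $\log x$ in between. For
$v\in V^{\max}$ we have $\rho_\delta v\to v$ in the form norm as $\delta\to0$, provided that
\[
\int_0^1|\rho_\delta'v|^2w_k\,dx=\frac1{(\log\delta)^2}\int_{\delta^2}^{\delta}
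|v|^2x^{-2}w_k\,dx\longrightarrow0 .
\]
If $\eta>0$, this follows from $q_{k,\eta}(v)<\infty$. If $\eta=0$, then $w_k\le x$, so it
holds for bounded $v$, and bounded functions are dense by truncation.

It follows that $V^{\min}=\{v\in V^{\max}\mid v(1)=0\}$, and that the weak eigenvalue
equation need only be tested against functions vanishing near $0$. So the eigenfunctions are
the solutions of \eqref{ode} in $V^{\max}$ with $u(1)=0$, respectively $u'(1)=0$. The series
shows that $u_0\in V^{\max}$. The indicial roots of \eqref{ode} at $0$ are $-\alpha\pm\nu$.
A solution that is not a multiple of $u_0$ therefore has leading term $x^{-\alpha-\nu}$ with
$\alpha+\nu>0$, or $\log x$ if $\alpha=\nu=0$. In both cases $|u'|^2w_k\ge c\,x^{-2\nu-1}$
near $0$ with $c>0$, and this is not integrable. The claim follows.

The zeros of $u_\bullet(1,\cdot)$ and $u_\bullet'(1,\cdot)$ are thus real, and they are
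simple by \eqref{green}. Zero is an eigenvalue only if $q_{k,\eta}(u_\bullet)=0$ at $z=0$,
that is, for $\eta=0$ and the constant eigenfunction $u_0=u_+=1$ of $L^{\max}$. Finally, both
functions are entire of order at most $1/2$. This is seen from the series for $u_0$ and from
Picard iteration for $u_\pm$. Hadamard's factorization theorem now gives the formula.
\end{proof}

The next lemma says that the boundary hardly distinguishes the tip from the neck.

\begin{lemma}\label{local}
There is a constant $C=C(n)$ such that, for all modes and all $z\ge0$ with $\eta+z>0$, we have
$R_{k,\eta}(z)>0$ and
\[
|\log R_{k,\eta}(z)|\le C\,(\eta+z)^{-n-2}.
\]
\end{lemma}

\begin{proof}
On $[1/2,1]$ the three functions $u_\bullet$ solve the same equation. Let $\varphi$ and
$\theta$ be its solutions with $(u,w_ku')=(1,0)$ and $(0,1)$ at $x=1/2$. As in
\eqref{positive}, they and their derivatives are nonnegative. Put $\kappa=2^{-n}\sqrt{\eta+z}$.
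Since $2^{-n}\le w_k\le2^n$ and $f\le1$ on $[1/2,1]$, integration of \eqref{ode} gives
\[
\theta'(x)\ge2^{-n},\qquad\varphi'(x)\ge\kappa^2\int_{1/2}^x\varphi(y)\,dy .
\]
Hence $\theta(1)\ge2^{-n-1}$. Iterating the second inequality gives
$\varphi(x)\ge\cosh(\kappa(x-1/2))$, and so $\varphi'(1)\ge\kappa\sinh(\kappa/2)$.

By \eqref{positive}, each $u_\bullet$ is a combination of $\varphi$ and $\theta$ with
nonnegative coefficients. So each $Q_\bullet(z)$ lies between the positive numbers
$\varphi'(1)/\varphi(1)$ and $\theta'(1)/\theta(1)$. The Wronskian
$w_k(\varphi\theta'-\varphi'\theta)$ equals $1$, so the ratio of the second number to the first
is $1+1/(\theta(1)\varphi'(1))$. Therefore
\[
|\log R_{k,\eta}(z)|\le\frac{2}{\theta(1)\varphi'(1)}\le\frac{2^{n+2}}{\kappa\sinh(\kappa/2)} .
\]
It remains to bound $\sinh(\kappa/2)$ below by its Taylor term of degree $2n+3$.
\end{proof}

The cancellation behind Theorem \ref{main} takes place at $z=0$. For the function $f$ of the
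neck, put
\[
m_k=\int_0^1f^{\,n-2k}\,dx,\qquad0\le k\le n .
\]

\begin{lemma}\label{zero}
For $\eta>0$ we have $R_{k,\eta}(0)\,R_{n-1-k,\eta}(0)=1$. For $\eta=0$,
\[
\lim_{z\to0}\frac{R_{k,0}(z)}{z}=\frac{m_{n-k}}{(n-2k+1)^2\,m_k}.
\]
\end{lemma}

\begin{proof}
Let $\eta>0$ and $z=0$. We mark quantities belonging to the mode $(n-1-k,\eta)$ by a tilde.
On the cone $Q_0=\nu-\alpha$ and $\widetilde Q_0=\nu+\alpha$, so $Q_0\widetilde Q_0=\eta$.
On the neck we have $\widetilde w=f^2/w_k$. If $u$ solves \eqref{ode}, then $v=w_ku'$
satisfies
\[
\widetilde w\,v'=\eta u,\qquad\text{hence}\qquad
(\widetilde w\,v')'=\eta u'=\eta f^{-2}\,\widetilde w\,v .
\]
Thus $v$ solves the equation of the mode $(n-1-k,\eta)$. If $u=u_\pm$, then $v$ has the
opposite parity, and $v'(1)/v(1)=\eta\,u(1)/u'(1)$. So $Q_\pm\widetilde Q_\mp=\eta$, and
$R\widetilde R=\eta^2/\eta^2=1$.

Let $\eta=0$. At $z=0$ we have $u_0=u_+=1$. So $Q_0(0)=Q_+(0)=0$, and \eqref{green} gives
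$\dot Q_0(0)=1/(n-2k+1)$ and $\dot Q_+(0)=m_k$. Also $u_-$ is a multiple of
$\int_0^xw_k^{-1}=\int_0^xw_{n-k}$, so $Q_-(0)=1/m_{n-k}$.
\end{proof}

\subsection{Comparison of the Two Torsions}

\begin{thm}\label{difference}
The function $\tau^{\rel}_{\cone}$ is regular at $s=0$, and
\[
2\log T_{\rel}(\cone)-\log T_{\rel}(\neck)
=\sum_{k=0}^{(n-1)/2}(-1)^kb_k\log(n-2k+1)+\frac12\sum_{k=0}^n(-1)^kb_k\log m_k .
\]
\end{thm}

\begin{proof}
Put $P_{k,\eta}=R_{k,\eta}$ if $\eta>0$, and $P_{k,0}(z)=R_{k,0}(z)\,(1+z)/z$. By Lemma
\ref{product}, for each mode and $z\ge0$,
\begin{equation}\label{P}
\log P_{k,\eta}(z)=\log P_{k,\eta}(0)+\sum_\lambda a_\lambda\log\Bigl(1+\frac z\lambda\Bigr).
\end{equation}
Here $\lambda$ runs through the nonzero eigenvalues of $L^{\max}$ and $L^{\min}$ on the cone,
with weights $a_\lambda=2$ and $-2$, and through those of $L^{\max}$ and $L^{\min}$ on the
neck, with weights $-1$ and $1$. If $\eta=0$, there is one more term, $\lambda=1$ with weight
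$1$. These finitely many extra terms are independent of $s$ in the zeta series, so
Proposition \ref{split} gives
\[
\xi(s):=\sum_{\textup{modes}}\frac{(-1)^k}2\sum_\lambda a_\lambda\lambda^{-s}
=2\tau^{\rel}_{\cone}(s)-\tau^{\rel}_{\neck}(s)+\textup{const}.
\]
We apply Lemma \ref{sum} to $\xi$, with $p$ large. By \eqref{h}, \eqref{P} and $\sum_lc_l=0$,
\[
H(z)=-\sum_{\textup{modes}}\frac{(-1)^k}2\Bigl(\log P_{k,\eta}(0)
+\sum_{l=1}^pc_l\log P_{k,\eta}(lz)\Bigr).
\]
For $z\ge1$, Lemma \ref{local} yields $|\log P_{k,\eta}(z)|\le C'z^{-1}(1+\eta)^{-n-1}$. The
numbers $(1+\eta)^{-n-1}$ are summable over the modes, by Weyl's law on $N$. Lemma \ref{local}
also shows that the numbers $\log P_{k,\eta}(0)$ are absolutely summable. Hence
$H(z)=A+O(1/z)$, and Lemma \ref{sum} shows that $\xi$ is regular at $0$ with
\[
\xi'(0)=A=-\sum_{\textup{modes}}\frac{(-1)^k}2\log P_{k,\eta}(0).
\]
The substitution $k\mapsto n-1-k$ permutes the modes with $\eta>0$ and preserves $(-1)^k$. By
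Lemma \ref{zero} it reverses the sign of $\log P_{k,\eta}(0)$, so these modes contribute
zero. The remaining modes give
\[
A=\sum_{k=0}^{(n-1)/2}\frac{(-1)^k}{2}\,b_k
\bigl(2\log(n-2k+1)+\log m_k-\log m_{n-k}\bigr).
\]
This is the stated expression, because $-(-1)^kb_k=(-1)^{n-k}b_{n-k}$.
\end{proof}

\section{Metric Anomaly of the Neck and Proof of the Main Theorem}\label{final}

\begin{prop}\label{neck}
The torsion of the neck is
\[
\log T_{\rel}(\neck)=-\log T(N)-\frac12\sum_{k=0}^n(-1)^kb_k\log m_k+\rank(E)\int_NB .
\]
\end{prop}

\begin{proof}
We compare the metric of $\neck$ with the product metric $g_0$ on $[-1,1]\times N$, for which
$f\equiv1$. For $g_0$ the eigenvalues of $L^{\max}_{k,\eta}$ are $\eta+(\pi j/2)^2$ with
$j\ge0$, and those of $L^{\min}_{k,\eta}$ are the same with $j\ge1$. By Proposition
\ref{split} and \eqref{tau},
\[
\tau^{\abs}_{g_0}(s)=-\frac12\sum_k(-1)^k\sum_{\eta\in S_k}\eta^{-s}=\tau_N(s),
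\]
so $\log T_{\abs}(g_0)=\log T(N)$.

Take an orthonormal basis of the harmonic $k$-forms on $N$. Its pullback represents a basis of
$H^k([-1,1]\times N,E)$. For both metrics the pulled back forms lie in $\ker\Delta^{\abs}$,
being the constants in the blocks \eqref{short}. Their Gram matrix is $2m_k\cdot\textup{Id}$
on $\neck$ and $2\cdot\textup{Id}$ for $g_0$. We have $B(g_0)=0$, while each of the two
boundary collars of $\neck$ is isometric to that of $\cone$ and contributes $\int_NB$.
Theorem \ref{BM} therefore gives
\[
\log T_{\abs}(\neck)-\frac12\sum_{k=0}^n(-1)^kb_k\log m_k+\rank(E)\int_NB=\log T(N).
\]
By Proposition \ref{split}, $\log T_{\rel}(\neck)=-\log T_{\abs}(\neck)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Add the identities of Theorem \ref{difference} and Proposition \ref{neck}. The terms
containing $m_k$ cancel, and we are left with
\[
2\log T_{\rel}(\cone)=\sum_{k=0}^{(n-1)/2}(-1)^kb_k\log(n-2k+1)-\log T(N)+\rank(E)\int_NB .
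\]
The relation $\log T_{\abs}(\cone)=-\log T_{\rel}(\cone)$ follows from Proposition \ref{split}.
\end{proof}

\begin{remark}
The proof accounts for each term of the formula. The number
$1/(n-2k+1)=\int_0^1x^{n-2k}dx$ is the squared $L^2$ norm on the cone of a harmonic unit
$k$-form of the base. The other two terms come from the neck, and are halved because the neck
replaces two cones.
\end{remark}

\end{document}
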